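# The initial-state KLN sum beyond next-to-leading order: thermal solution and all-order factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the initial-state Kinoshita–Lee–Nauenberg (KLN) construction of Capatti and Huber from next-to-leading order (NLO) to all orders in deep inelastic scattering (DIS). The complete sum over multi-partonic initial states is the inverse Laplace transform of a thermal trace at imaginary chemical potential. At leading power it factorises into $\overline{\rm MS}$ coefficient functions and a universal, gauge-invariant matrix, which proves their conjecture for DIS. We compute this matrix at NLO, where it is finite, and derive the soft cancellation that they assumed for hadronic collisions. At next-to-next-to-leading order (NNLO) the complete sum retains an infrared pole, $\pi^2C_FC_A/\epsilon$. Their minimal set of diagrams, in contrast, has a continuation that is finite at every order. It factorises to all orders in the non-singlet channel and through NNLO in the singlet channel, and we derive its NNLO conversion to the $\overline{\rm MS}$ scheme.

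## Introduction

Any perturbative description of hadron scattering has to dispose of the collinear singularities of the incoming partons. Collinear factorisation absorbs them into parton distribution functions (PDFs). The KLN theorem [1] suggests cancelling them against initial states with additional partons. This second route generates infinite families of disconnected diagrams, whose sum is known to be delicate [2].

Capatti and Huber [3], building on work with Ruf [4], showed that the two routes agree at NLO and leading power (LP). They sum over partons forming a cluster of invariant mass below $\Lambda$. A minimal set of the resulting diagrams is infrared (IR) finite, and a universal redefinition of the PDFs converts it to the $\overline{\rm MS}$ scheme. They conjecture that the complete multi-partonic sum is also a PDF counterterm, supported by an NLO argument that assumes the cancellation of soft double logarithms. They leave NNLO open. Beyond NLO we know only of the two-loop examples in Ref. [4].

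In this paper we treat both the complete sum and the minimal set at all orders in DIS. The key observation is that the clustering constraint defines a microcanonical ensemble. The complete sum then factorises at every order, but stops being IR finite at NNLO. The minimal set stays finite, at the price of a gauge-dependent scheme. Our treatment of two-hadron collisions remains at NLO.

Several ingredients are known. Spectator lines build up Bose and Fermi factors in S-matrix thermodynamics and kinetic theory [5]. Detailed balance drives thermal KLN cancellations [6]. The operator product expansion (OPE) has been applied to thermal correlators and to DIS on a plasma [7]. We connect these ideas to the clustered sum and derive the consequences.

We work order by order, with massless quarks and $d=4-2\epsilon$. Superscripts $(n)$ denote coefficients of $\bar\alpha^n$, where $\bar\alpha=\alpha_s/2\pi=g_s^2/8\pi^2$.

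## Clusters as thermal states

A cluster has momentum $p$ and quark number $\mathfrak a$, which is a vector if there are several flavours. We write $\mathfrak a=g$ for zero quark number and $\mathfrak a=q$ for one unit of a given flavour. The corresponding numbers of states are $\nu_g=(d-2)d_A$ and $\nu_q=2N_c$, with $d_A=N_c^2-1$.

For any operator $X$, the clustering criterion of Refs. [3,4] defines

$$
\langle X\rangle_{p,\mathfrak a}=\sum_{n\ge1}\frac1{n!}\sum_{\rm states}\int\prod_{i=1}^n[dk_i]\,(2\pi)^d\delta\Big(p-\sum_ik_i\Big)\,\delta_{\mathfrak a,\sum_i\mathfrak q_i}\,\langle n|X|n\rangle , \tag{1}
$$

where $[dk]=d^{d-1}k/[(2\pi)^{d-1}2k^0]$ and $\mathfrak q_i$ is the quark number of parton $i$. The structure functions follow by taking $X$ to be the product of two currents and applying $\int_0^{\Lambda^2}dp^2/(2\pi\nu_{\mathfrak a})$.

Three prescriptions complete the definition:

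- Components disconnected from $X$ are volume factors and are divided out.
- A cut repeated propagator means the residue at the higher-order pole, as in Ref. [3].
- Spectator sums and moment integrals are performed before $\epsilon\to0$.

For a future-directed timelike vector $\beta$, we then have

$$
\sum_{\mathfrak a}\int\frac{d^dp}{(2\pi)^d}\,e^{-\beta\cdot p+i\theta\cdot\mathfrak a}\langle X\rangle_{p,\mathfrak a}
=\frac{{\rm Tr}\,[e^{-\beta\cdot\hat P+i\theta\cdot\hat Q}X]}{{\rm Tr}\,e^{-\beta\cdot\hat P+i\theta\cdot\hat Q}}\equiv\langle X\rangle_{\beta,\theta}, \tag{2}
$$

with the vacuum value subtracted. This is a thermal average at temperature $T=(\beta^2)^{-1/2}$ and chemical potential $i\theta T$.

Equation (2) holds because the incoming states are a complete set of eigenstates of the momentum $\hat P$ and the quark number $\hat Q$. It can also be seen graph by graph. Let $\eta_j=+1$ for gluons and $\eta_j=-1$ for quarks, and set $y_j=\eta_je^{i\theta\cdot\mathfrak q_j}$. A line that passes through the initial state $w$ times carries the factor $\eta_jy_j^we^{-w\beta\cdot k}$, and relabelling cancels the $1/n!$. Summing over $w$ gives the occupation number

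$$
n_j(k)=\eta_j\sum_{w\ge1}y_j^w\,e^{-w\beta\cdot k}. \tag{3}
$$

Every propagator therefore becomes thermal. The residues at higher-order poles are those produced by the Matsubara sums.

## Factorisation to all orders

Let $O_i$ be the twist-two operators of even spin $N\ge2$, contracted with a null vector $\Delta$. We normalise their one-parton matrix elements to $2(\Delta\cdot k)^N$. The operator $O_q$ counts quarks and antiquarks of one flavour. Since $p$ is the only available vector, the bare operators define a matrix $D^B$ through

$$
\int_0^{\Lambda^2}\frac{dp^2}{2\pi\nu_{\mathfrak a}}\langle O_i^B\rangle_{p,\mathfrak a}=2(\Delta\cdot p)^N\,D^B_{i\mathfrak a}(N), \tag{4}
$$

with $\Delta\cdot p$ held fixed. We now show that the moments $F_{\mathfrak a}(N)=\int_0^1dx\,x^{N-2}F_{2\mathfrak a}(x)$ obey, up to $\mathcal O(\Lambda^2/Q^2)$,

$$
F_{\mathfrak a}(N)=\sum_iC_i^B(N)\,D^B_{i\mathfrak a}(N)=\sum_iC_i^{\overline{\rm MS}}(N)\,D_{i\mathfrak a}(N). \tag{5}
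$$

Here $C^B$ is the bare parton-model result, and $D$ is Eq. (4) for the $\overline{\rm MS}$-renormalised operators.

First, the intermediate states of the Compton amplitude have momentum $p\pm q$. For $p^2\le\Lambda^2\ll Q^2$ the amplitude is therefore analytic around $p\cdot q=0$. The usual dispersion relation equates its Taylor coefficients with the moments.

Second, every incoming parton or spectator has energy below $\Lambda$ in the cluster rest frame. Its line cannot belong to a hard subgraph of the large-$Q$ expansion. The hard subgraphs are thus those of the vacuum OPE [8], with the same coefficients for every multiplicity.

Third, the gauge-variant operators in this OPE are BRST-exact or vanish by the equations of motion [9]. Their average in the physical trace (2) is zero.

Finally, dimensional analysis gives $\langle O\rangle_{p,\mathfrak a}\propto(\Delta\cdot p)^N(p^2)^{\tau/2-2}$ for twist $\tau$, up to logarithms. After integration over $p^2$, operators with $\tau\ge4$ are suppressed by $\Lambda^2/Q^2$. This establishes the first equality in Eq. (5). The second is operator renormalisation. The argument applies unchanged to $F_L$ and to other colour-singlet probes.

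The one-parton term of Eq. (1) gives $D^B=1$, since its loop corrections are scaleless. All multi-partonic diagrams therefore sum to $C^B(D^B-1)$, which is a process-independent PDF counterterm. *This proves the conjecture of Ref. [3] for DIS, to all orders and in all flavour channels.* The PDFs are related by $f^{\overline{\rm MS}}=Df^{\rm KLN}$. Moreover, $\mu^2dD/d\mu^2=PD$, where $P$ is the $\overline{\rm MS}$ DGLAP matrix.

To compute $D$, we use Eq. (2). Let $R_{i\mathfrak a}(N,4T^2)$ be the coefficient of $e^{i\theta\cdot\mathfrak a}$ in $\langle O_i\rangle_{\beta,\theta}$, divided by $\nu_{\mathfrak a}\int[dk]\,2(\Delta\cdot k)^Ne^{-\beta\cdot k}$. Applying $(-\Delta\cdot\partial_\beta)^N$ to the Riesz integral over the forward light cone [10] gives

$$
\int d^dp\;e^{-\beta\cdot p}(\Delta\cdot p)^N\frac{(p^2)^{\lambda-1}}{\Gamma(\lambda)}
=\pi^{1-\epsilon}\,2^{2\lambda+1-2\epsilon}\,\frac{\Gamma(N+1-\epsilon+\lambda)\,(2\Delta\cdot\beta)^N}{(\beta^2)^{N+1-\epsilon+\lambda}} . \tag{6}
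$$

The case $\lambda=0$ is $\delta(p^2)$, and each perturbative order is a finite sum of such powers. A given power contributes $(4T^2)^\lambda\,\Gamma(N+1-\epsilon+\lambda)/\Gamma(N+1-\epsilon)$ to $R$, and $\Lambda^{2\lambda}/\Gamma(1+\lambda)$ to $D$. Hence

$$
D(N,\Lambda^2)=\frac{\Gamma(N+1-\epsilon)}{\Gamma(N+1-\epsilon+\partial)\,\Gamma(1+\partial)}\,R(N,\Lambda^2),\qquad \partial=\Lambda^2\frac{\partial}{\partial\Lambda^2}. \tag{7}
$$

At lowest order, Eq. (3) gives the invertible matrix

$$
D^{(0)}_{qq}=1,\qquad D^{(0)}_{gg}=\zeta(N+2-2\epsilon),\qquad D^{(0)}_{qg}=D^{(0)}_{gq}=0 . \tag{8}
$$

The zeta function sums over clusters of $w$ identical gluons, each carrying momentum $p/w$.

## Next-to-leading order computation

**DIS.** Consider the splittings $j\to l(z)\,r(\bar z)$, with $\bar z=1-z$. The kernels for $q\to qg$, $g\to q\bar q$ and $g\to gg$ are, respectively,

$$
C_F\Big[\frac{1+z^2}{\bar z}-\epsilon\bar z\Big],\qquad \frac12\Big[1-\frac{2z\bar z}{1-\epsilon}\Big],\qquad C_A\Big[\frac z{\bar z}+\frac{\bar z}z+z\bar z\Big].
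$$

We expand each as $\mathcal P_0+\epsilon\mathcal P_1+\dots$. Let $o_{ij}=1$ if $O_i$ counts species $j$, and $o_{ij}=0$ otherwise. Define $\omega_i=o_{il}z^{N-1}+o_{ir}\bar z^{N-1}-o_{ij}$. The calculation in the End Matter gives

$$
D^{(1)}_{i\mathfrak a}=\sum_j\frac{\eta_j\nu_j}{\nu_{\mathfrak a}}\Bigg[\sum_{j\to lr}\int_0^1dz\,\omega_i\sum_{u,v\ge1}\frac{y_l^uy_r^v\,K_{uv}(z)}{(zu+\bar zv)^{N+2}}-\frac{2\pi^2}{N}\,o_{ij}M_j\sum_{w\ge1}\frac{y_j^w}{w^N}\Bigg]_{\mathfrak a}. \tag{9}
$$

The subscript selects the coefficient of $e^{i\theta\cdot\mathfrak a}$, and

$$
K_{uv}=\begin{cases}\mathcal P_0\ln\dfrac{u^2\mu^2}{z\bar z\Lambda^2}+\mathcal P_1,&u=v,\\[2mm] \mathcal P_0\ln\dfrac{u}{\bar z(u-v)},&u>v,\\[2mm] \mathcal P_0\ln\dfrac{v}{z(v-u)},&u<v.\end{cases} \tag{10}
$$

The $M_j$ are the known asymptotic thermal masses [11], $m_j^2=g_s^2T^2M_j$. For $|\theta_f|<\pi$,

$$
M_{q_f}=C_F\Big(\frac16+Z_f\Big),\qquad M_g=\frac{C_A}6+\sum_fZ_f,\qquad Z_f=\frac1{12}-\frac{\theta_f^2}{4\pi^2}. \tag{11}
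$$

All sums and integrals in Eq. (9) converge, so *the complete KLN sum is IR finite at NLO*.

There are two independent checks. First, the terms $u=v=1$ reproduce the splitting counterterms of Ref. [3], in all channels, with their boundary terms set to zero.

Second, $\sum_i\omega_i=0$ at $N=2$, and $\sum_iO_i$ is then the stress tensor. The mass terms alone must give the correction to the pressure. They yield

$$
-\frac{d_Ag_s^2T^4}{4}\Big[\frac{C_A}{36}+\sum_f\Big(\frac{Z_f}3+Z_f^2\Big)\Big],
$$

which agrees for all $\theta$ with the two-loop coefficient $\alpha_{\rm E2}$ of Ref. [12]. For a quark cluster, this means $\sum_iD_{iq}(2)=1-3C_F\bar\alpha+\mathcal O(\bar\alpha^2)$.

**Hadronic collisions.** Reference [3] factorises the NLO multi-partonic terms into tree-level collinear and soft factors. We take that factorisation as given and remove the accompanying assumption about soft logarithms.

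In their two-cluster measure, a parton belongs to either cluster, or to both with a minus sign. After Laplace transformation in both cluster momenta, a gluon has weight $e_1+e_2-e_1e_2$, where $e_j=e^{-\beta_j\cdot k}$. Its spectators sum to the occupation number $n=n_1+n_2+n_1n_2$, with $n_j=e_j/(1-e_j)$.

Let $J(k)=g_s\sum_i\mathbf T_i\,p_i/(p_i\cdot k)$ be the eikonal current and $\mathcal M_0$ the Born amplitude. Absorption and stimulated emission of a soft gluon each contribute $n|J\mathcal M_0|^2$.

Forward scattering is given by the double-soft current [13] at momenta $k$ and $-k$, with equal colours. Its $f^{abc}$ part vanishes, leaving $J(k)\cdot J(-k)=-J(k)^2$. Its interference with the Born amplitude is therefore $-2n|J\mathcal M_0|^2$.

The Born partons carry the same on-shell momenta and weights in all three terms. The soft factor thus vanishes at every $k$, for any colour structure and for massive or massless emitters.

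A parton of cluster 1 can also acquire a mass $m^2=\mathcal O(\Lambda^2)$ by scattering forward on cluster 2, and conversely. This term is proportional to $m^2\delta'(p_1^2)$. Under the $p_1^2$ integral the derivative acts on the hard process, so the term is suppressed by $\Lambda^2/\hat s$.

The remaining collinear factors are the single-cluster graphs that give Eq. (9). At NLO and LP, the complete sum is therefore

$$
\sigma_{\mathfrak{ab}}=\sum_{i,j}D_{i\mathfrak a}\otimes D_{j\mathfrak b}\otimes\sigma^{\overline{\rm MS}}_{ij}, \tag{12}
$$

with the same universal counterterms as in DIS.

## An uncancelled pole at NNLO

Expanding a thermal trace without resummation gives the hard contribution of dimensional reduction [14]. Its IR poles are minus the ultraviolet poles of the three-dimensional theory of static gluons.

A constant field $A_0$ acts on quarks by shifting $\theta$ by $g_sA_0/T$. This fixes the leading static operator in the matching of $O_q$:

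$$
O_q\to\langle O_q\rangle_{\rm hard}+\frac{g_s^2C_F}{2d_AT^2}\,A_0^aA_0^a\;\partial_\theta^2\langle O_q\rangle^{(0)}+\dots \tag{13}
$$

The pressure of the static theory has the two-loop pole $-d_AC_Ag_s^2T^2m_E^2/(64\pi^2\epsilon)$, where $m_E$ is the Debye mass (Eq. (3.9) of Ref. [12]). Applying $-2\,\partial/\partial m_E^2$ gives

$$
\langle A_0^aA_0^a\rangle_{\rm pole}=\frac{d_AC_Ag_s^2T^2}{32\pi^2\epsilon}. \tag{14}
$$

No other static operator contributes at this order, and the Fourier integral over $\theta$ adds no pole (see End Matter). The hard pole is thus $-\bar\alpha^2(\pi^2C_FC_A/\epsilon)\,\partial_\theta^2\langle O_q\rangle^{(0)}$.

The operator $\partial_\theta^2$ equals $-1$ on a quark cluster of the same flavour. It vanishes on the gluon cluster and on other flavours. The differential operator in Eq. (7) leaves a simple pole unchanged. For every even $N\ge2$ we find

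$$
D^{(2)}_{qq}(N)=\frac{\pi^2C_FC_A}{\epsilon}+\mathcal O(1),\qquad\text{that is,}\qquad F_{2q}^{(2)}\Big|_{\rm pole}=e_q^2\,\frac{\pi^2C_FC_A}{\epsilon}\,\delta(1-x). \tag{15}
$$

*The complete initial-state KLN sum is not IR finite at NNLO.*

A direct three-loop calculation confirms the coefficient. The pressure coefficient $\alpha_{\rm E3}$ of Ref. [12] contains the pole $-d_AC_Ag_s^4T^4\theta^2/(128\pi^4\epsilon)$. The coefficient of $e^{i\theta}$ in $\theta^2$ is $-2$. Dividing by the one-quark pressure $2N_cT^4/\pi^2$ gives $\bar\alpha^2\pi^2C_FC_A/\epsilon$ for the total second moment. The same pole is known in the Polyakov loop [15], which a quark picks up on going once around the thermal circle.

This does not contradict the KLN cancellation among cuts. The pole is a Euclidean IR divergence of the uncut thermal graphs, which that cancellation does not address.

Since the pole is independent of $N$, it can be removed by normalising each cluster to the momentum sum rule. The ratios $F_{\mathfrak a}(N)/\sum_iD_{i\mathfrak a}(2)$ are gauge invariant and free of poles through NNLO. For $\mathfrak a=g$ this uses $F_g=\mathcal O(\alpha_s)$.

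These ratios still rely on dimensional regularisation, which discards the linearly divergent term $m_E^2\int d^3k/k^4$ in $\langle A_0^aA_0^a\rangle$. A four-dimensional calculation needs a smaller set of diagrams.

## The minimal set to all orders

We continue the minimal set of Ref. [3] as follows. In a covariant gauge, close the parton legs of the amputated forward Compton Green function $\Gamma_{\mathfrak a}$ with one full propagator $S_{\mathfrak a}$. For $\mathfrak a=g$, add the ghost closure. Then define

$$
W^{\min}_{\mathfrak a}\propto\int_0^{\Lambda^2}\frac{dp^2}{2\pi i}\,{\rm disc}_{p^2}\,{\rm disc}_{1-x}\,{\rm tr}\,[S_{\mathfrak a}(p)\,\Gamma_{\mathfrak a}(p,q)], \tag{16}
$$

with the parton-model normalisation. At NLO in Feynman gauge, this is their Local Unitarity scheme. The discontinuity in $p^2$ sums over the multi-partonic cuts.

For $|p^2|\ll Q^2$, the moments of ${\rm tr}[S\Gamma]$ are analytic in $p^2$, apart from a cut on the positive axis. As in a finite-energy sum rule [16], the integral along the cut can be moved to the circle $|p^2|=\Lambda^2$.

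On that circle the parton is off shell, and the OPE gives $\sum_iC_i^{\overline{\rm MS}}A_{i\mathfrak a}(N,-p^2)/p^2$ at LP, plus terms from gauge-variant operators. Here $A_{i\mathfrak a}$ is the renormalised off-shell matrix element of $O_i$, closed with $S_{\mathfrak a}$ and normalised to $\delta_{i\mathfrak a}$ at tree level.

In the End Matter we show that all these terms are finite. We also show that the gauge-variant ones vanish at all orders in the non-singlet channel, and through NNLO in the singlet channel. Using

$$
\oint_{|p^2|=\Lambda^2}\frac{dp^2}{2\pi i}\frac{(-p^2)^\lambda}{p^2}=\Lambda^{2\lambda}\,\frac{\sin\pi\lambda}{\pi\lambda},
$$

we obtain, to that accuracy,

$$
F^{\min}_{\mathfrak a}=\sum_iC_i^{\overline{\rm MS}}D^{\min}_{i\mathfrak a},\qquad D^{\min}(N,\Lambda^2)=\frac{\sin\pi\partial}{\pi\partial}\,A(N,\Lambda^2). \tag{17}
$$

Let $b_0=11C_A/6-n_f/3$. The equations $\mu^2dA/d\mu^2=PA$ and $\mu^2d\bar\alpha/d\mu^2=-b_0\bar\alpha^2$ give $\partial^2A^{(2)}=P_{\rm LO}^2+b_0P_{\rm LO}$, where $P=\bar\alpha P_{\rm LO}+\dots$. The counterterms needed for NNLO DIS are therefore

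$$
D^{\min,(1)}=A^{(1)},\qquad D^{\min,(2)}_{q\mathfrak a}=A^{(2)}_{q\mathfrak a}-\frac{\pi^2}{6}\big(P_{\rm LO}^2+b_0P_{\rm LO}\big)_{q\mathfrak a}. \tag{18}
$$

In the non-singlet channel, write the renormalised inverse propagator as $\gamma\cdot p\;\sigma(p^2)$. Write the renormalised vertex as

$$
(\Delta\cdot p)^{N-1}\Big[\gamma\cdot\Delta\,A^{\rm phys}+\gamma\cdot p\,\frac{\Delta\cdot p}{p^2}A^{\rm eom}\Big].
$$

Then $A=(A^{\rm phys}+A^{\rm eom})/\sigma$. The two-loop vertex functions are given in Ref. [17], so this channel needs no new integrals. At NLO, Eq. (18) relates the scheme of Ref. [3] to the early calculations with an off-shell regulator [18].

The first moment provides a check. The vector Ward identity gives $A(1)=1+2\,\partial\ln\sigma$. With gauge parameter $\xi$, the one-loop propagator has $\sigma=1+\tfrac12\bar\alpha C_F\xi\,[1-\ln(-p^2/\mu^2)]$. Hence $A(1)=1-\bar\alpha C_F\xi$. At $\xi=1$ this equals the first moment of $F_{2q}/(e_q^2x)$ in Ref. [3]. It also shows that the minimal scheme depends on the gauge, although the dependence cancels against the PDFs.

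## Outlook

In DIS, the initial-state KLN sum is compatible with collinear factorisation at every order. Beyond NLO, however, IR finiteness depends on which diagrams are kept. Two questions remain open.

*i. Hadronic collisions at NNLO.* The two-cluster weight is not an equilibrium distribution, so our all-order argument does not apply. Scattering between the clusters needs a separate analysis.

*ii. The minimal singlet sector beyond NNLO.* It remains finite, but gauge-variant operators may contribute. We have not shown that its scheme conversion stays universal.

## End Matter

### Derivation of the NLO matrix

We use light-front statistical mechanics [19], with $k^+=\Delta\cdot k$, the gauge $A^+=0$ and $\beta_\perp=0$. We write $\beta\cdot k=(\beta^-k^++\beta^+k^-)/2$ and $b=\beta^+/2$.

The integral of $O_i$ over the light front counts partons with weight $o_{ij}(k^+)^{N-1}$. Adding a source $h$ for it changes the exponent of each mode to $x_j=\beta\cdot k_j-i\theta\cdot\mathfrak q_j+h\,o_{ij}(k_j^+)^{N-1}$. The expectation value is $-\partial_h\ln\mathcal Z$ at $h=0$.

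Let $V$ be the three-parton vertex and $\hat P^-_{\rm inst}$ the four-parton interaction. Second-order perturbation theory gives

$$
\delta\ln\mathcal Z=-b\,\langle\hat P^-_{\rm inst}\rangle+b^2\sum_{j\to lr}\frac{|V|^2\,\Phi}{x_l+x_r-x_j},
$$

$$
\Phi=n_j(1+\eta_ln_l)(1+\eta_rn_r)-(1+\eta_jn_j)\,n_ln_r .
$$

The denominator equals $bs/k_j^++h\,(k_j^+)^{N-1}\omega_i$, where $s=(k_l+k_r)^2$. The derivative $\partial_h$ acts either on the occupation numbers or on this denominator.

**Mass terms.** At $h=0$, the variation of $\delta\ln\mathcal Z$ with respect to $n_j$ is $-b$ times the on-shell energy shift $m_j^2/k^+$. The derivative of the occupation numbers therefore contributes

$$
\sum_j\nu_j\,o_{ij}\int[dk]\,2(k^+)^N\,\frac{b\,m_j^2}{k^+}\,\frac{\partial n_j}{\partial x_j}.
$$

Equation (6) at $d=4$ and $\lambda=0$ gives

$$
\frac{b\int[dk]\,(k^+)^{N-1}e^{-w\beta\cdot k}}{\int[dk]\,(k^+)^Ne^{-\beta\cdot k}}=\frac{w^{-N-1}}{4NT^2}.
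$$

Inserting Eq. (3) yields the second term of Eq. (9).

**Splitting terms.** Differentiating the denominator produces $|V|^2(k_j^+/s)^2$. This is the squared light-front wave function, which is the standard splitting probability. With $c_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$ and an azimuthal average understood, the contribution is

$$
\bar\alpha\,c_\epsilon\sum_{j\to lr}\nu_j\int[dk_j]\,2(k_j^+)^N\int_0^1dz\,\mathcal P(z,\epsilon)\,\omega_i\int_0^\infty\frac{ds}s\Big(\frac{z\bar zs}{\mu^2}\Big)^{-\epsilon}\Phi .
$$

In terms of $\tilde n_j=\eta_jn_j$, we have $\eta_j\Phi=\tilde n_j(1+\tilde n_l+\tilde n_r)-\tilde n_l\tilde n_r$. Expand this using Eq. (3). Since $y_j=y_ly_r$, a term with windings $(w_j,w_l,w_r)$ has the phase $y_l^uy_r^v$, where $u=w_j+w_l$ and $v=w_j+w_r$.

Each pair $u,v\ge1$ occurs exactly twice. It has a plus sign for $w_j=\min(u,v)$ and a minus sign for $w_j=0$.

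The cluster momentum of such a term is $p=w_jk_j+w_lk_l+w_rk_r$. Using $2k_j\cdot k_l=\bar zs$ and $2k_j\cdot k_r=zs$, we find $p^+=Wk_j^+$ and $p^2=Us$, where

$$
W=zu+\bar zv,\qquad U=w_j(\bar zw_l+zw_r)+w_lw_r .
$$

Change variables from $(k_j^+,k_{j\perp})$ to $(p^+,p_\perp)$, undo the Laplace transform, and impose $p^2<\Lambda^2$. The term becomes

$$
W^{-N-2+2\epsilon}\int_0^{\Lambda^2/U}\frac{ds}s\Big(\frac{z\bar zs}{\mu^2}\Big)^{-\epsilon}=-\frac{W^{-N-2+2\epsilon}}{\epsilon}\Big(\frac{U\mu^2}{z\bar z\Lambda^2}\Big)^{\epsilon}.
$$

The two members of each pair have the same $W$, so their collinear poles cancel. The minus term has $U=uv$. The plus term has $U=\bar zv(u-v)$ for $u>v$, and $U=zu(v-u)$ for $u<v$. Taking the difference gives the last two lines of Eq. (10).

For $u=v$, the plus term has $U=0$, and the pair combines into an integral over $s>\Lambda^2/u^2$. Its pole is ultraviolet. The $\overline{\rm MS}$ counterterm acting on $D^{(0)}$ removes it, together with the same factor $u^{-N-2+2\epsilon}$. This gives the first line of Eq. (10).

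**Convergence.** For $N\ge2$, the product $\mathcal P_0\omega_i$ is bounded. Take $z\ge1/2$ and split the sum over $v\ne u$ into three ranges: $v<u$, $u<v\le2u$ and $v>2u$. Use $\ln(1/z)\le2\bar z$ and, in the last range, $\ln[v/(v-u)]\le2u/v$. Each range is then bounded by a constant times $u^{-N-1}(1+|\ln\bar z|)$. This is summable in $u$ and integrable in $z$. The range $z\le1/2$ follows by exchanging $u$ and $v$. The diagonal and mass sums converge absolutely.

### Infrared regions at three loops

Ultraviolet poles of the static theory are polynomials in its couplings, the lowest of which are $g_s^2T$ and $m_E^2$. Static gluon operators enter the matching of $O_q$ through a quark loop, at order $g_s^2$ or higher.

The operator $A_0^2$ has three-dimensional mass dimension one, and its pole is of order $g_s^2$. The operators $A_0^3$ and $A_0^4$ have coefficients of order $g_s^3$ and $g_s^4$, and their expectation values cost further powers. The operators $F_{ij}^2$ and $(D_iA_0)^2$ have dimension three, so their poles start at $g_s^2m_E^2$. Only $A_0^2$ can therefore contribute at $\mathcal O(g_s^4)$.

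The check against the pressure also involves $O_g$ at $N=2$. Its $A_0^2$ coefficient is independent of $\theta$ at leading order. Its tree-level static part is proportional to $F_{ij}^2/4-(D_iA_0)^2/2$. Rescale these two kinetic terms by $Z_1$ and $Z_2$. The two-loop pole then depends only on $g_s^2m_E^2/(Z_1Z_2)$, so the two operators have equal poles, which cancel. Thus $O_g$ has no pole in the quark cluster, as the check requires.

Finally, the lowest quark frequency $\varpi=(\pi-|\theta|)T$ vanishes at the ends of the Fourier integral. Chiral symmetry and charge conjugation forbid a mass term for this mode at $\varpi=0$. A contribution with $\ell$ soft loops and $m$ insertions of $m_E^2$ scales as

$$
T\,\varpi^{N+1}\,(g_s^2T/\varpi)^{\ell-1}\,(m_E^2/\varpi^2)^m .
$$

An insertion needs a gluon line, so $m\ge1$ requires $\ell\ge2$. At $\mathcal O(g_s^4)$ the strongest behaviour is $\varpi^{N-2}$. Lower-dimensional operators in the matching have coefficients of order $g_s^2$ and give at worst $\varpi^0$. For $N\ge2$, the endpoint singularities are at most logarithmic. The Fourier integral therefore commutes with the expansion in $\epsilon$.

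### Gauge-variant operators in the minimal set

The renormalised OPE has finite coefficients. For off-shell $p$, its matrix elements can be IR singular only because the insertion carries zero momentum.

Suppose the lines attached to the insertion become soft, at a scale $\kappa$. The operator has dimension $N+2$. By colour conservation, the rest of the graph couples to at least two soft fields, whose product has dimension at least two. The region scales at most as $\kappa^{(N+2)+2-4}=\kappa^N$, so it converges. This applies equally to gauge-variant operators, and proves the LP finiteness of Eq. (16) at every order.

A non-singlet operator contains a quark bilinear, which already has twist two. Making it BRST-exact, or proportional to an equation of motion, raises its twist. There are thus no gauge-variant non-singlet terms at LP [9].

In the singlet channel, the $\mathcal O(\alpha_s)$ hard subgraphs are of two kinds. Those with an open quark line have the same form as in the non-singlet channel. Those with a closed quark loop come from the gauge-invariant quark determinant. Both give only gauge-invariant bare operators at twist two.

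The bare gluon operator has a coefficient of order $\alpha_s$, and it mixes with gauge-variant operators at relative order $\alpha_s$. The bare quark operator mixes with them only at order $\alpha_s^2$. Gauge-variant operators therefore enter the renormalised OPE at $\mathcal O(\alpha_s^2)$, and at NNLO only their tree-level closure is needed.

That closure, with ghosts included, has the form $c\,(\Delta\cdot p)^N/p^2$. By Eq. (3), the free thermal average of the same operator is a non-zero multiple of $c$. This average vanishes, because the operator is BRST-exact up to equations of motion. Hence $c=0$, which completes the derivation of Eqs. (17) and (18).
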